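\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\HH}{\mathbb H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title[Global uniqueness for inverse-power absorption]{Global uniqueness and the exact minimum-mass count for inverse-power absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
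For \(\Delta u=\lambda u^{-p}\), \(\lambda>0\), \(0<p<1\), we count the positive solutions that vanish on the boundary of a planar domain away from one pole. On every simply connected domain of finite area, each admissible Martin mass carries exactly one solution. No boundary regularity is needed. The solution satisfies the sharp bound \(|\nabla u|^2>2\lambda u^{1-p}/(1-p)\), and its linearized potential has form norm at most \(8p(1-p)/(1+p)^2\). This classifies all solutions in the inverse-power absorption case of Maz'ya's Problem~50 on simply connected domains. On a one-corner domain of any connectivity and for every \(p\), we find the exact number of solutions just above the minimum mass. It is one if the minimum-mass solution has a zero boundary slope, and two otherwise. This settles the two cases left open by Long, Tao and Zou. The second alternative occurs on a suitable perforation of any one-corner domain.
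\end{abstract}
\maketitle

\section{\bf Introduction}

Let \(\Omega\) be a planar domain with Green operator \(G_\Omega\), and let \(K\) be its Martin kernel at a boundary point \(O\). We study
\begin{equation}\label{eq:problem}
 \left\{
 \begin{aligned}
  &\Delta u=\lambda u^{-p},\quad u>0\quad\text{in }\Omega,\\
  &u=0\quad\text{on }\partial\Omega\setminus\{O\},\\
  &\lambda>0,\quad 0<p<1 .
 \end{aligned}
 \right.
\end{equation}
Nothing is prescribed at \(O\). On the domains considered here, every solution has the form \(u=mK-\lambda G_\Omega[u^{-p}]\). The number \(m>0\) is its \emph{mass}, and a mass is \emph{admissible} if some solution has it. A \emph{one-corner domain} is a bounded connected Lipschitz domain with finitely many boundary components, whose boundary is \(C^2\) off \(O\), and whose two arcs at \(O\) are \(C^2\) up to \(O\) with opening in \((0,2\pi)\). Boundary points other than \(O\) are called \emph{ordinary}. Maz'ya's Problem~50 \cite{Mazya} asks about existence, uniqueness and regularity for power equations on such domains.

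\medskip
Hu, Long, Tao, Wu and Zou \cite[Theorem~1.4]{HLTWZ} show that the admissible masses on a one-corner domain fill a ray \([m_*,\infty)\). Each has a greatest solution \(U_m\), and \(U_*=U_{m_*}\) is the only solution of mass \(m_*\). Let \(Z_*\) be the set of ordinary points where \(U_*\) has zero inward slope. Long, Tao and Zou \cite[Theorems~5.3 and~5.4]{LTZ} count the solutions for \(m\) slightly above \(m_*\). They find exactly two if \(Z_*=\varnothing\). For \(p\ne1/3\) they find at most two in general, and one if the linearization at \(U_*\) has trivial energy kernel. When \(Z_*\ne\varnothing\), they leave open both the case of a nontrivial kernel and the case \(p=1/3\). Uniqueness at all masses is proved there for one-corner domains that are strictly star-shaped about the pole and for one specially tuned family of Lipschitz domains \cite[Proposition~5.6 and Corollary~8.1]{LTZ}.

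\medskip
Our main result, Theorem~\ref{thm:unique}, gives uniqueness at every mass and for every \(p\) on \emph{every simply connected domain of finite area}. The boundary may be arbitrarily rough, and the pole may be any prime end. Thus the solutions of \eqref{eq:problem} form a single increasing curve. All of them satisfy
\begin{equation}\label{eq:intro-bounds}
 |\nabla u|^2>\frac{2\lambda}{1-p}\,u^{1-p},\qquad
 \lambda p\int_\Omega u^{-1-p}\varphi^2\le\frac{8p(1-p)}{(1+p)^2}\int_\Omega|\nabla\varphi|^2
 \quad(\varphi\in H^1_0(\Omega)).
\end{equation}
The second constant is the local energy constant of \cite[Theorem~3.1]{LTZ}, now valid on the whole domain. On each simply connected one-corner domain both constants are sharp, \(Z_*\) is nonempty, and the interior response \(U_m-U_*\) is linear in \(m-m_*\). See Corollary~\ref{cor:endpoint}.

\medskip
For one-corner domains with holes, Theorem~\ref{thm:count} completes the count near \(m_*\) for all \(0<p<1\). There is exactly one solution whenever \(Z_*\ne\varnothing\), regardless of the kernel. Theorem~\ref{thm:holes} shows that any one-corner domain can be perforated so that \(Z_*=\varnothing\). Hence the fold of \cite{LTZ} does occur, and simple connectivity cannot be dropped from Theorem~\ref{thm:unique}. We do not determine the least number of holes that permits a second solution, nor the count far from \(m_*\) on domains with holes.

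\medskip
The first inequality in \eqref{eq:intro-bounds} is Modica's estimate \cite{Modica} with the opposite sign. The planar equation for the associated \(P\)-function is classical \cite{Sperb}, as is index counting for critical points \cite{AM}. Our argument combines the two: a sublevel set of \(P\) forces \(\nabla u\) to have negative degree, while one pole on a simply connected domain forces degree zero. Uniqueness then follows from a comparison for the power of \(u\) used in the Alt--Phillips problem \cite{AP,DS}. A linear precedent is the result of Griffin, McConnell and Verchota \cite{GMV} that the lifetime of conditioned Brownian motion in a simply connected domain is largest for boundary endpoints; it corresponds to \(p=0\). Our barriers are of the type used for Hardy inequalities in \cite{Ancona,BM}. Theorem~\ref{thm:unique} takes only an interior gradient estimate from \cite{HLTWZ,LTZ}, whereas Section~\ref{sec:corner} builds on the boundary profile theorem of \cite{LTZ}.

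\section{\bf The degree of the gradient and the Green correction}\label{sec:prelim}

Dividing \(u\) by \(\lambda^{1/(1+p)}\), we take \(\lambda=1\) from now on. Write \(d=\dist(\cdot,\partial\Omega)\) and \(\cF(s)=s^{1-p}/(1-p)\), and set
\[
 \gamma=\frac2{1+p},\quad \alpha=\gamma-1,\quad \sigma=p\gamma=1-\alpha,\quad
 h_p=\alpha(1-\alpha)\le\frac14,\quad A=(\gamma\alpha)^{-1/(1+p)} .
\]
Then \(\beta_p:=4h_p=8p(1-p)/(1+p)^2\). To a positive solution of \(\Delta u=u^{-p}\) we attach
\[
 Y=(u/A)^{1/\gamma},\qquad P=|\nabla u|^2-2\cF(u),\qquad V_u=pu^{-1-p}.
\]
Substituting \(u=AY^\gamma\) gives
\begin{equation}\label{eq:Y}
 Y\Delta Y=\alpha(1-|\nabla Y|^2),\qquad
 P=2\cF(u)(|\nabla Y|^2-1),\qquad V_u=h_pY^{-2}.
\end{equation}
We shall also use the implication
\begin{equation}\label{eq:ball}
 |\nabla Y|\ge\vartheta>0\ \text{ in }B_r(x)\subset\Omega\quad\Longrightarrow\quad Y(x)\ge\vartheta r .
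\end{equation}
Indeed, for \(\vartheta'<\vartheta\) the function \(Y+\vartheta'|\cdot-x|\) has no local minimum in the ball, so its value at \(x\) is at least \(\vartheta'r\).

\subsection{A degree obstruction to negative values of \texorpdfstring{\(P\)}{P}}

Let \(\mathcal G\) be smooth, let \(\Delta u=\mathcal G'(u)\), and put \(P=|\nabla u|^2-2\mathcal G(u)\). With subscripts for partial derivatives,
\[
 P_1=2(u_2u_{12}-u_1u_{22}),\qquad P_2=2(u_1u_{12}-u_2u_{11}).
\]
Where \(\nabla u\ne0\), the angle \(\theta=\arg\nabla u\) therefore satisfies
\begin{equation}\label{eq:angle}
 \mathrm d\theta=\frac{u_1\dd u_2-u_2\dd u_1}{|\nabla u|^2}
 =\frac{P_2\dd x_1-P_1\dd x_2}{2|\nabla u|^2}.
\end{equation}
This form is closed, so
\begin{equation}\label{eq:Peq}
 \dv\bigl(|\nabla u|^{-2}\nabla P\bigr)=0\qquad\text{where }\nabla u\ne0 .
\end{equation}

\begin{lemma}\label{lem:degree}
Let \(D\) be a bounded planar open set, and let \(u\) be a smooth solution of \(\Delta u=\mathcal G'(u)\) near \(\overline D\), with \(\mathcal G\ge0\). If \(P>0\) on \(\partial D\) and \(\deg(\nabla u,D,0)=0\), then \(P>0\) in \(D\).
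\end{lemma}

\begin{proof}
By Sard's theorem, choose a regular value \(c\) of \(P\) with \(0<c<\min_{\partial D}P\). The set \(E=\{x\in D:P(x)<c\}\) is smooth and relatively compact in \(D\). Since \(P\le0\) at critical points of \(u\), it contains all zeros of \(\nabla u\) in \(D\). By excision, \(\deg(\nabla u,E,0)=0\). On \(\partial E\) the outer normal is \(\nabla P/|\nabla P|\), and the positively oriented tangent is \((-P_2,P_1)/|\nabla P|\). Thus \eqref{eq:angle} gives
\[
 0=2\pi\deg(\nabla u,E,0)=\int_{\partial E}\mathrm d\theta
 =-\int_{\partial E}\frac{|\nabla P|}{2|\nabla u|^2}\dd s .
\]
The integrand is strictly positive. Hence \(\partial E\) is empty, and so is \(E\).
\end{proof}

\subsection{Representation on a simply connected domain}

Let \(\Omega\) be simply connected and of finite area, and let \(F\) map the upper half-plane \(\HH=\{\zeta=x+iy:y>0\}\) conformally onto \(\Omega\). The pole is the prime end corresponding to \(\infty\), and \(K\circ F=y\). A \emph{one-pole solution} is a positive classical solution of \(\Delta u=u^{-p}\) such that \(u\circ F\) extends continuously by zero to \(\mathbb R\). On a Jordan domain, and in particular on a simply connected bounded Lipschitz domain, Carath\'eodory's theorem shows that this is exactly \eqref{eq:problem}.

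Define \(R\) by \(R\circ F=y|F'|\), so that \(R^{-1}|\mathrm dz|\) is the hyperbolic metric of curvature \(-1\). The curvature equation and the theorems of Koebe and Bieberbach \cite[Chapter~1]{Pommerenke} give
\begin{equation}\label{eq:R}
 R\Delta R=|\nabla R|^2-1,\qquad d/2\le R\le2d,\qquad |\nabla R|\le2 .
\end{equation}
Let \(C_0(\Omega)\) be the space of continuous functions that tend to zero outside compact subsets of \(\Omega\). Finite area implies \(R\in C_0(\Omega)\).

We need the interior estimate of \cite[Lemma~2.1]{LTZ}, which comes from \cite[Lemma~4.1]{HLTWZ}: every positive solution of \(\Delta u=u^{-p}\) on a planar domain satisfies
\begin{equation}\label{eq:loggrad}
 |\nabla\log u|^2\le C_p\bigl(u^{-1-p}+d^{-2}\bigr).
\end{equation}

\begin{lemma}\label{lem:green}
Every positive solution of \(\Delta u=u^{-p}\) on \(\Omega\) satisfies \(G_\Omega[u^{-p}]\le CR^{1/8}\), with \(C\) independent of \(u\). Hence \(G_\Omega[u^{-p}]\in C_0(\Omega)\), and each one-pole solution equals \(mK-G_\Omega[u^{-p}]\) for a unique \(m>0\).
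\end{lemma}

\begin{proof}
Take a smooth \(\chi:[0,\infty)\to[0,2]\) with \(\chi(s)=s\) for \(s\le1\) and \(\chi\) constant for \(s\ge2\). Put \(\Theta=R^\gamma\chi(R^{-\gamma}u)\). Where \(u<R^\gamma\), we have \(\Delta\Theta=u^{-p}\). Where \(u\ge R^\gamma\), we have \(u^{-p}\le R^{\gamma-2}\) and \(|\Delta\Theta|\le CR^{\gamma-2}\). The last bound follows from \eqref{eq:R}, since \eqref{eq:loggrad} gives \(|\nabla u|\le CR^{\gamma-1}\) on \(\{R^\gamma\le u\le2R^\gamma\}\). Thus \(\Delta\Theta\ge u^{-p}-CR^{\gamma-2}\) in \(\Omega\). By \eqref{eq:R} again,
\[
 -\Delta R^{1/8}=\tfrac18R^{1/8-2}\bigl(1-\tfrac18|\nabla R|^2\bigr)\ge\tfrac1{16}R^{1/8-2}.
\]
As \(R\) is bounded, for large \(M\) the function \(S=MR^{1/8}-\Theta\) is nonnegative and satisfies \(-\Delta S\ge u^{-p}\). Hence \(G_\Omega[u^{-p}]\le S\le MR^{1/8}\).

For a one-pole solution, \((u+G_\Omega[u^{-p}])\circ F\) is positive and harmonic in \(\HH\) and vanishes continuously on \(\mathbb R\). It therefore equals \(my\).
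\end{proof}

\section{\bf Uniqueness on simply connected domains}\label{sec:unique}

\begin{theorem}\label{thm:unique}
Let \(0<p<1\), let \(\Omega\) be a simply connected planar domain of finite area, and let the pole be any prime end.
\begin{enumerate}
\item The set of admissible masses is empty or is a ray \([m_*,\infty)\) with \(m_*>0\). Each admissible mass carries exactly one one-pole solution, and this solution increases with the mass.
\item Every one-pole solution satisfies
\[
 |\nabla u|^2>\frac2{1-p}\,u^{1-p},\qquad u\ge Ad^\gamma,\qquad u>AR^\gamma\qquad\text{in }\Omega .
\]
\item Every one-pole solution satisfies
\[
 \int_\Omega V_u\varphi^2<\beta_p\int_\Omega|\nabla\varphi|^2\qquad(0\ne\varphi\in H^1_0(\Omega)).
\]
\end{enumerate}
\end{theorem}

On a bounded Lipschitz domain, solutions exist if and only if \(G_\Omega[K^{-p}]/K\) is bounded \cite[Theorem~2.4]{LTZ}. They always exist on a one-corner domain.

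The proof has two steps. We first place above any given solution a solution of the same mass with \(P\ge0\). We then show that a solution with \(P\ge0\) has no different solution of the same mass below it.

\subsection{A majorant without critical points}

\begin{proposition}\label{prop:majorant}
For each one-pole solution \(u\) of mass \(m\), there is a one-pole solution \(\bar u\ge u\) of mass \(m\) with \(|\nabla\bar u|^2\ge2\cF(\bar u)\) in \(\Omega\).
\end{proposition}

\begin{proof}
We switch off the absorption near zero. Choose a smooth \(\chi\) with \(0\le\chi\le1\), \(\chi=0\) on \((-\infty,1]\) and \(\chi=1\) on \([2,\infty)\). Set
\[
 f_\eps(s)=\chi(s/\eps)s^{-p},\qquad \cF_\eps(s)=\int_0^sf_\eps .
\]
Then \(0\le f_\eps\le\eps^{-p}\) and \(0\le\cF_\eps(s)\le C_\eps s^2\).

Consider the closed convex set of \(w\in C_0(\Omega)\) with \(0\le w\le G_\Omega[u^{-p}]\). For such \(w\) we have \(mK-w\ge u\), and so \(f_\eps(mK-w)\le u^{-p}\). Hence the map \(w\mapsto G_\Omega[f_\eps(mK-w)]\) sends this set into itself. Its image is locally equicontinuous and is dominated by a function in \(C_0(\Omega)\), by Lemma~\ref{lem:green}, so it is precompact. The map is continuous by dominated convergence. Schauder's theorem gives a smooth \(u_\eps\) with
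\begin{equation}\label{eq:ueps}
 u_\eps=mK-G_\Omega[f_\eps(u_\eps)],\qquad u\le u_\eps\le mK .
\end{equation}

We claim that \(P_\eps=|\nabla u_\eps|^2-2\cF_\eps(u_\eps)\) is positive. Put \(v=u_\eps\circ F\) and \(g=|F'|^2f_\eps(v)\). By conformal invariance,
\[
 v=my-G_\HH[g],\qquad
 |F'|^2\,P_\eps\circ F=|\nabla v|^2-2|F'|^2\cF_\eps(v).
\]
Since \(0<v\le my\), both \(g\) and \(\cF_\eps(v)\) vanish in the strip \(\{0<y<\eps/m\}\). There \(v\) is positive and harmonic, with zero values on \(\mathbb R\). By reflection and Hopf's lemma, \(v\) is smooth up to \(\mathbb R\) and \(v_y>0\) on \(\mathbb R\).

Next, \(\int_\HH g\le\eps^{-p}|\Omega|\). The function \(y|F'|=R\circ F\) is bounded and tends to zero as \(|\zeta|\to\infty\). Since \(g\) is supported in \(\{y\ge\eps/m\}\), it is also bounded and tends to zero at infinity. The bound \(|\nabla_\zeta G_\HH(\zeta,\zeta')|\le(\pi|\zeta-\zeta'|)^{-1}\) gives, for each \(\ell>0\),
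\[
 |\nabla G_\HH[g](\zeta)|\le2\ell\sup_{B_\ell(\zeta)\cap\HH}g+\frac1{\pi\ell}\int_\HH g .
\]
Let \(|\zeta|\to\infty\) and then \(\ell\to\infty\). We obtain
\[
 \nabla v\to(0,m),\qquad |F'|^2\cF_\eps(v)\le C_\eps m^2(y|F'|)^2\to0\qquad\text{as }|\zeta|\to\infty .
\]

Consequently, if \(L\) is large and then \(\eta>0\) is small, both \(v_y>0\) and \(P_\eps\circ F>0\) hold on the boundary of the rectangle \(Q=(-L,L)\times(\eta,L)\). In particular \(\nabla v\) has winding number zero along \(\partial Q\). In complex notation \(\nabla v=\overline{F'}\cdot(\nabla u_\eps)\circ F\). The holomorphic function \(F'\) has no zeros in \(\overline Q\), so it also has winding number zero. Thus \(\deg(\nabla u_\eps,F(Q),0)=0\), and Lemma~\ref{lem:degree} gives \(P_\eps>0\) in \(F(Q)\). These rectangles exhaust \(\HH\), which proves the claim.

By \eqref{eq:ueps} and interior estimates, a subsequence of \(u_\eps\) converges in \(C^2_{\rm loc}(\Omega)\) as \(\eps\downarrow0\). Its limit satisfies \(u\le\bar u\le mK\). The domination \(f_\eps(u_\eps)\le u^{-p}\) gives \(\bar u=mK-G_\Omega[\bar u^{-p}]\). Since \(\cF_\eps\to\cF\) uniformly, the gradient inequality passes to the limit.
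\end{proof}

\subsection{Comparison with a solution of large gradient}

\begin{lemma}\label{lem:comparison}
Let \(\bar u\) and \(u\) be positive solutions of \(\Delta u=u^{-p}\) in \(\Omega\) with \(\bar u-u\in C_0(\Omega)\). If \(|\nabla\bar u|^2\ge2\cF(\bar u)\) in \(\Omega\), then \(\bar u\le u\).
\end{lemma}

\begin{proof}
Let \(\bar Y\) and \(Y\) correspond to \(\bar u\) and \(u\), and put \(Z=\bar Y-Y\). Since \(s^{1/\gamma}\) is subadditive, \(|Z|\le(|\bar u-u|/A)^{1/\gamma}\), so \(Z\in C_0(\Omega)\). Subtracting the two equations in \eqref{eq:Y} gives
\[
 \Delta Z+\frac\alpha Y\nabla(\bar Y+Y)\cdot\nabla Z
 =\alpha\bigl(|\nabla\bar Y|^2-1\bigr)\frac{Z}{Y\bar Y}.
\]
By hypothesis \(|\nabla\bar Y|\ge1\), so the right side is nonnegative where \(Z>0\). If \(\sup Z>0\), the set on which the supremum is attained is nonempty and compact. It is also open, by the strong maximum principle. This is impossible.
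\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
By Lemma~\ref{lem:green}, two one-pole solutions of equal mass differ by an element of \(C_0(\Omega)\). Given a solution \(u\), Proposition~\ref{prop:majorant} and Lemma~\ref{lem:comparison} yield \(u=\bar u\). Thus every one-pole solution has \(P\ge0\). Applying Lemma~\ref{lem:comparison} in both directions proves uniqueness at each mass.

In particular \(\nabla u\ne0\) in \(\Omega\). By \eqref{eq:Peq} and the strong maximum principle, either \(P>0\) or \(P\equiv0\). In the second case \eqref{eq:Y} shows that \(Y\) is harmonic with \(|\nabla Y|=1\). Then \(Y\circ F=cy\) and \(|F'|\equiv c\), which contradicts finite area. Hence \(|\nabla Y|>1\), and \eqref{eq:ball} gives \(Y\ge d\).

The metric \(Y^{-1}|\mathrm dz|\) has curvature
\[
 Y^2\Delta\log Y=\alpha-(1+\alpha)|\nabla Y|^2<-1 .
\]
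By Ahlfors' lemma \cite{Ahlfors}, a smooth conformal metric of curvature at most \(-1\) is dominated by the hyperbolic metric. So \(Y\ge R\). At a point of equality we would have \(Y^2\Delta\log Y\ge R^2\Delta\log R=-1\), and therefore \(Y>R\). This proves (2).

Hardy's inequality in \(\HH\), transported by \(F\), reads
\begin{equation}\label{eq:hardy}
 \frac14\int_\Omega\frac{\varphi^2}{R^2}\le\int_\Omega|\nabla\varphi|^2\qquad(\varphi\in H^1_0(\Omega)).
\end{equation}
Since \(V_u=h_pY^{-2}<h_pR^{-2}\), assertion (3) follows.

Finally, suppose \(u\) has mass \(m\) and \(m'>m\). The iteration \(u_0=m'K\), \(u_{n+1}=m'K-G_\Omega[u_n^{-p}]\) decreases and stays above \(u\). Its limit is a solution of mass \(m'\) above \(u\). As the mass decreases to its infimum \(m_*\), the solutions decrease and stay above \(AR^\gamma\). Monotone convergence in the representation gives a solution of mass \(m_*\), and \(m_*K\ge AR^\gamma\) gives \(m_*>0\).
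\end{proof}

\begin{remark}
The flat-tangent domains of \cite[Section~6]{LTZ} are simply connected. Uniqueness therefore holds on all of them at every mass, for every choice of centers and depths. For \(p\ne1/3\) they all have the energy gap \(1-\beta_p=(1-3p)^2/(1+p)^2\).
\end{remark}

\section{\bf The exact count on one-corner domains}\label{sec:corner}

In this section \(\Omega\) is a one-corner domain of any connectivity, \(\partial_\nu\) is the inward derivative, and \(V_*=V_{U_*}\). A solution \(u\) is \emph{stable} if \(\int V_u\varphi^2\le\int|\nabla\varphi|^2\) for all \(\varphi\in C_c^\infty(\Omega)\). We use the following known facts.

\begin{enumerate}
\item[(a)] \cite[Theorems~1.2 and~1.4]{HLTWZ}. Every solution equals \(mK-G_\Omega[u^{-p}]\) for some \(m\ge m_*\). For each \(m\ge m_*\), the greatest solution \(U_m\) is the only stable one, and \(U_m\ge U_*+(m-m_*)K\).

\item[(b)] \cite[Theorem~2.6, Lemmas~2.5 and~5.1]{LTZ}. One has \(K\ge cd\), \(G_\Omega[d^{-\sigma}]\le CK\) and \(G_\Omega[u^{-p}]\in H^1_0(\Omega)\). For bounded masses, \(u/K-m\to0\) at \(O\) uniformly in \(u\). Solutions whose masses tend to \(m_*\) converge to \(U_*\) in \(C^2_{\rm loc}(\Omega)\). Stable solutions satisfy \(u\ge c_pd^\gamma\), with \(c_p\) independent of the domain.

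\item[(c)] \cite[Theorem~3.1 and its proof]{LTZ}. Solutions \(u_j\) of bounded mass are bounded in \(C^{1,\alpha}\) up to compact ordinary arcs. Let \(\Phi\) be a conformal half-disc chart at an ordinary point, let \(s_j\) lie in a compact part of the diameter, and let \(t_j\downarrow0\). Put
\[
 v_j(\zeta)=\bigl(t_j|\Phi'(s_j)|\bigr)^{-\gamma}u_j(\Phi(s_j+t_j\zeta)),\qquad B_j=\partial_yv_j(0).
\]
If \(B_j\to B<\infty\), then a subsequence of \(v_j\) converges in \(C^1_{\rm loc}(\HH)\) to the positive function \(w_B(y)\) with \(w_B(0)=0\) and \(w_B'=(B^2+2\cF(w_B))^{1/2}\). At a zero-slope point of \(u\), the form norm of \(V_u\) on shrinking neighborhoods tends to \(\beta_p\).

\item[(d)] \cite[Theorem~5.3]{LTZ}. If \(Z_*=\varnothing\), each mass slightly above \(m_*\) carries exactly two solutions.
\end{enumerate}

\begin{theorem}\label{thm:count}
Let \(0<p<1\) and let \(\Omega\) be a one-corner domain. There is \(\delta_0>0\) such that the number of solutions of each mass \(m\in(m_*,m_*+\delta_0)\) is exactly one if \(Z_*\ne\varnothing\), and exactly two if \(Z_*=\varnothing\).
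\end{theorem}

By (d), only the first assertion needs proof. The bound \(d^2V_u\le h_p+o(1)\) of \cite{LTZ} gives no control at \(p=1/3\), where \(h_p=1/4\). We begin by replacing its error term with a power of \(d\).

\subsection{A power rate for the boundary potential}

Let \(\cU\) be a family of solutions with bounded masses and with a common positive lower bound on each compact subset of \(\Omega\). Constants below are uniform over \(\cU\). By (b), we can fix \(r_0>0\) so that
\begin{equation}\label{eq:pole}
 u\ge cK\quad(u\in\cU),\qquad |\nabla K|\ge cK/d\qquad\text{in }\Omega\cap B_{4r_0}(O).
\end{equation}
For the second bound, use a conformal half-disc chart \(\Phi\) with \(\Phi(0)=O\). By reflection, \(K\circ\Phi\) is a positive multiple of \(y/|\zeta|^2\) plus an odd harmonic function in the disc. Hence \(|\nabla\log(K\circ\Phi)|\asymp1/y\) near zero, while \(d\circ\Phi\asymp y|\Phi'|\) by Koebe's theorem.

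\begin{lemma}\label{lem:rate}
For \(u\in\cU\), \(|x-O|\ge2r_0\) and \(d(x)\) sufficiently small,
\[
 V_u(x)\le\frac{h_p}{d(x)^2}\bigl(1+Cd(x)^p\bigr).
\]
\end{lemma}

\begin{proof}
Let \(\mathcal N=\{x\in\Omega:d(x)<t,\ |x-O|>r_0\}\), with \(t<r_0\) small. We first show that, for \(t\) small enough,
\begin{equation}\label{eq:roughP}
 P\ge-u^{1-p}\quad\text{in }\mathcal N .
\end{equation}
Otherwise there are \(u_j\in\cU\) and points \(\Phi(s_j+it_j)\), \(t_j\to0\), at which \(|\nabla u_j|^2/(2\cF(u_j))<(1+p)/2\). In the notation of (c), this quotient equals \((1+o(1))|\nabla v_j(i)|^2/(2\cF(v_j(i)))\). If \(B_j\to B<\infty\) along a subsequence, its limit is at least one. If \(B_j\to\infty\), the \(C^{1,\alpha}\) bound shows that \(v_j(i)\) and \(|\nabla v_j(i)|\) are both \(B_j+O(1)\), so the quotient diverges. This proves \eqref{eq:roughP}. In particular \(\nabla u\ne0\) in \(\mathcal N\).

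On \(\partial\mathcal N\cap\partial\Omega\) we have \(P=|\nabla u|^2\ge0\). Near the circle \(|x-O|=r_0\), the boundary slopes are bounded below by \eqref{eq:pole}. After decreasing \(t\), the \(C^{1,\alpha}\) bound gives \(P\ge0\) on that part of \(\partial\mathcal N\). On \(\{d=t\}\) the solutions are bounded below. Hence \(P+Mu\ge0\) on \(\partial\mathcal N\) for a large uniform \(M\).

Suppose \(P+Mu\) has a negative minimum in \(\mathcal N\). At that point \(\nabla P=-M\nabla u\), so \(\nabla|\nabla u|^2=(2u^{-p}-M)\nabla u\). By \eqref{eq:Peq},
\[
 0\le\dv\frac{\nabla(P+Mu)}{|\nabla u|^2}
 =M\dv\frac{\nabla u}{|\nabla u|^2}=\frac{M(M-u^{-p})}{|\nabla u|^2}.
\]
But \(Mu<-P\le u^{1-p}\) gives \(M<u^{-p}\), a contradiction.

Thus \(P\ge-Mu\) in \(\mathcal N\). Since \(u\le mK\le Cd\) there, \eqref{eq:Y} gives \(|\nabla Y|\ge1-Cd^p\). Apply \eqref{eq:ball} in \(B_{d(x)}(x)\subset\mathcal N\) to get \(Y(x)\ge d(x)(1-Cd(x)^p)\). The lemma follows from \(V_u=h_pY^{-2}\).
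\end{proof}

\subsection{A common barrier}

Define
\[
 \Psi=(1+K^{-p/2})^{-1/p}\asymp\min(1,K^{1/2}).
\]
Since \(K\) is harmonic, differentiation gives
\begin{equation}\label{eq:W}
 -\Delta\Psi=W\Psi,\qquad
 W=\frac{|\nabla K|^2}{4K^2}\cdot\frac{1+(2+p)K^{p/2}}{(1+K^{p/2})^2}.
\end{equation}
As \(\Psi\) is positive, \(\int W\varphi^2\le\int|\nabla\varphi|^2\) for every Lipschitz \(\varphi\) with compact support in \(\Omega\).

\begin{lemma}\label{lem:barrier}
For all sufficiently small \(t_0>0\),
\[
 V_u(\Psi+K)<W\Psi\quad\text{in }\cC=\{d<t_0\}\qquad(u\in\cU).
\]
\end{lemma}

\begin{proof}
Outside \(B_{2r_0}(O)\), the function \(K\) is \(C^{1,p}\) up to the boundary and has positive slope. Hence \(K\asymp d\) and \(|\nabla K|/K\ge(1-Cd^p)/d\) for small \(d\). The last factor in \eqref{eq:W} is at least \(1+\frac p2K^{p/2}\) for small \(K\). Lemma~\ref{lem:rate} and \(h_p\le1/4\) give \(W-V_u\ge cd^{p/2-2}\). Therefore
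\[
 (W-V_u)\Psi\ge cd^{(p-3)/2}>Cd^{-1}\ge V_uK
\]
when \(d\) is small.

In \(B_{2r_0}(O)\), \eqref{eq:pole} gives \(V_u\le CK^{-1-p}\) and \(W\ge cd^{-2}(1+K)^{-p/2}\). Also \(K/\Psi\le C(1+K)\). Using \(K\ge cd\), we find
\[
 \frac{V_u(\Psi+K)}{W\Psi}\le Cd^2K^{-1-p}(1+K)^{1+p/2}\le Cd^{1-p}.\qedhere
\]
\end{proof}

Fix such a \(t_0<r_0\), smaller than the interior ball radius at boundary points outside \(B_{r_0}(O)\). Put \(\Omega_0=\{d\ge t_0\}\). The difference of \(u,\tilde u\in\cU\) solves
\[
 -\Delta(u-\tilde u)=V(u-\tilde u),\qquad
 V=p\int_0^1\bigl(\tau u+(1-\tau)\tilde u\bigr)^{-1-p}\dd\tau\le\max(V_u,V_{\tilde u}).
\]
So Lemma~\ref{lem:barrier} also holds for these secant potentials.

\begin{lemma}\label{lem:mp}
Let \(V\) be the secant potential of \(u,\tilde u\in\cU\).
\begin{enumerate}
\item Let \(D\subset\cC\) be open and let \(z\in C^2(\Omega)\). If \(-\Delta z\le Vz\) in \(D\), \(z\le0\) on \(\partial D\cap\Omega\), and \(z^+/d\in L^2(D)\), then \(z\le0\) in \(D\).
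\item If \(\delta\) is the mass of \(u\) minus the mass of \(\tilde u\), then
\begin{equation}\label{eq:diff}
 |u-\tilde u-\delta K|\le C\Bigl(|\delta|+\max_{\Omega_0}|u-\tilde u|\Bigr)\Psi\quad\text{in }\Omega .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let \(\eta\) vanish for \(d<\eps\), equal one for \(d>2\eps\), and satisfy \(|\nabla\eta|\le1/\eps\). Test the inequality in (1) with \(\eta^2z^+\) on \(D\) and use the form bound for \(W\). This gives
\[
 \int_D(W-V)(\eta z^+)^2\le\int_D\bigl(|\nabla(\eta z^+)|^2-V(\eta z^+)^2\bigr)
 \le\int_D(z^+)^2|\nabla\eta|^2 .
\]
The right side tends to zero with \(\eps\). Since \(V<W\) in \(\cC\), we get \(z^+=0\).

For (2), put \(z=u-\tilde u-\delta K\). By (b) and Hardy's inequality on Lipschitz domains, \(z/d\in L^2(\Omega)\). Choose \(M\ge|\delta|\), of the size stated in \eqref{eq:diff}, with \(|z|\le M\Psi\) on \(\Omega_0\). In \(\cC\), Lemma~\ref{lem:barrier} gives
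\[
 -\Delta(\pm z-M\Psi)\le V(\pm z-M\Psi)+(\pm\delta-M)VK\le V(\pm z-M\Psi).
\]
Now apply (1).
\end{proof}

\subsection{Exclusion of a second solution}

There are Lipschitz functions \(\eta_n\) with compact support in \(\Omega\), equal to one on any given compact set for large \(n\), such that
\begin{equation}\label{eq:cutoff}
 \int_\Omega\Psi^2|\nabla\eta_n|^2\longrightarrow0 .
\end{equation}
To construct them, multiply a logarithmic cutoff in \(|x-O|\) between \(\rho^2\) and \(\rho\) by a logarithmic cutoff in \(d\) between \(\eps^2\) and \(\eps\). Since \(\Psi\le1\), the first factor contributes \(O(1/|\log\rho|)\). On its support \(\Psi^2\le C_\rho d\), so the second contributes at most \(C_\rho/|\log\eps|\). Choose \(\rho\) first and then \(\eps\).

The next lemma is the usual Liouville argument for an operator with a ground state; compare \cite{BCN,PT}.

\begin{lemma}\label{lem:liouville}
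Suppose \(-\Delta\phi=V_*\phi\) and \(0<\phi\le C\Psi\) in \(\Omega\). If \(z\in C^2(\Omega)\) satisfies \(-\Delta z\ge V_*z\) and \(|z|\le C\Psi\), then \(z\) is a constant multiple of \(\phi\).
\end{lemma}

\begin{proof}
The quotient \(q=z/\phi\) satisfies \(\dv(\phi^2\nabla q)\le0\). For \(k\in\mathbb R\), testing with \(\eta_n^2(k-q)^+\) yields
\[
 \int_\Omega\eta_n^2\phi^2|\nabla(k-q)^+|^2\le4\int_\Omega(k\phi-z)^2|\nabla\eta_n|^2\longrightarrow0 .
\]
Thus \((k-q)^+\) is constant for every \(k\), and so \(q\) is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let \(Q\in Z_*\), and suppose there are solutions \(u_j\ne U_{m_j}\) of masses \(m_j=m_*+\delta_j\), with \(\delta_j\downarrow0\). By (a) and (b), we may take for \(\cU\) the family consisting of \(U_*\), the \(u_j\) and the \(U_{m_j}\). The secant potentials that occur below converge locally to \(V_*\).

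Divide \(U_{m_j}-u_j>0\) by its maximum on \(\Omega_0\). By \eqref{eq:diff} and interior estimates, a subsequence converges locally to a nonzero solution \(\phi\) of \(-\Delta\phi=V_*\phi\) with \(0\le\phi\le C\Psi\). The strong maximum principle gives \(\phi>0\).

Next put \(\xi_j=u_j-U_*\) and \(\tau_j=\delta_j+\max_{\Omega_0}|\xi_j|\). In the same way, along a subsequence, \(\delta_j/\tau_j\to\mu\ge0\) and \(\xi_j/\tau_j\to\xi\) in \(C^1_{\rm loc}(\Omega)\), where
\[
 -\Delta\xi=V_*\xi,\qquad|\xi-\mu K|\le C\Psi,\qquad\mu+\max_{\Omega_0}|\xi|=1 .
\]
The function \(z=\xi-\mu K\) satisfies \(-\Delta z-V_*z=\mu V_*K\ge0\). By Lemma~\ref{lem:liouville}, \(z=k\phi\) for some \(k\). It follows that \(\mu=0\), \(\xi=k\phi\) and \(k\ne0\). We rule out both signs of \(k\).

Suppose \(k>0\). Then \(\xi_j>0\) on \(\Omega_0\) for large \(j\). Since \((-\xi_j)^+\le|\xi_j-\delta_jK|\), Lemma~\ref{lem:mp}(1) applies to \(-\xi_j\) in \(\cC\). It gives \(u_j\ge U_*\) in \(\Omega\). Hence \(V_{u_j}\le V_*\), so \(u_j\) is stable. By (a) it equals \(U_{m_j}\), a contradiction.

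Suppose \(k<0\). Then \(\xi_j<0\) on \(\Omega_0\) for large \(j\). We claim that also \(\xi_j<0\) on \(\Sigma=\Omega\cap\partial B_{r_0}(O)\). Near \(\overline\Sigma\cap\partial\Omega\), \eqref{eq:pole} and \eqref{eq:diff} give
\[
 |\Delta\xi_j|\le Cd^{-1-p}|\xi_j|,\qquad|\xi_j|\le C\tau_jd^{1/2}.
\]
Recall the boundary estimate for a bounded function that vanishes on a \(C^2\) arc and has Laplacian \(O(d^{s-2})\). Near a smaller arc it is \(O(d^s)\) if \(0<s<1\), and it is bounded in \(C^{1,s-1}\) if \(1<s<2\). Starting from the exponent \(1/2\), each application gains any amount less than \(1-p\). After finitely many steps, \(\xi_j/\tau_j\) is bounded in \(C^{1,\eps}\) near \(\overline\Sigma\cap\partial\Omega\) for some \(\eps>0\). It therefore converges there to \(k\phi\) in \(C^1\) up to the boundary. The positive superharmonic function \(\phi\) has positive slope by Hopf's lemma, and the claim follows.

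On \(D=\cC\setminus\overline{B_{r_0}(O)}\) we have \(|\xi_j|\le Cd\). So Lemma~\ref{lem:mp}(1) gives \(\xi_j\le0\) in \(D\), and hence \(u_j\le U_*\) in \(\Omega\setminus B_{r_0}(O)\). There
\[
 -\Delta(U_*-u_j)=u_j^{-p}-U_*^{-p}\ge0 .
\]
By \eqref{eq:pole}, \(Q\) lies outside \(B_{4r_0}(O)\). The interior ball of radius \(t_0\) tangent at \(Q\) thus avoids \(B_{r_0}(O)\), and \(U_*-u_j>0\) at its center. Hopf's lemma gives \(\partial_\nu u_j(Q)<\partial_\nu U_*(Q)=0\). This contradicts \(u_j>0\).
\end{proof}

\subsection{The endpoint on a simply connected domain}

\begin{corollary}\label{cor:endpoint}
Let \(\Omega\) be a simply connected one-corner domain and let \(0<p<1\). Then \(Z_*\ne\varnothing\). The form norm of \(V_*\) equals \(\beta_p\) and is not attained. For \(u=U_*\), none of the constants in Theorem~\ref{thm:unique}\,{\rm(2)} can be increased. Moreover, for \(0\le\delta\le1\),
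\begin{equation}\label{eq:response}
 \delta K\le U_{m_*+\delta}-U_*\le\delta K+C\delta\min(1,K^{1/2}).
\end{equation}
\end{corollary}

\begin{proof}
If \(Z_*\) were empty, (d) would contradict Theorem~\ref{thm:unique}. At a point of \(Z_*\), fact (c) gives the local form norm \(\beta_p\) and the limit profile \(w_0=Ay^\gamma\). This profile satisfies the three bounds of Theorem~\ref{thm:unique}(2) with equality. The claims about constants follow.

The lower bound in \eqref{eq:response} is part of (a). For the upper bound take \(\cU=\{U_m:m_*\le m\le m_*+1\}\). By \eqref{eq:diff}, it suffices to prove \(\max_{\Omega_0}(U_{m_*+\delta}-U_*)\le C\delta\). If this fails along a sequence, then \(\delta\to0\), and the normalized differences have a limit \(\phi\) with \(-\Delta\phi=V_*\phi\) and \(0<\phi\le C\Psi\). By \eqref{eq:hardy} and \eqref{eq:cutoff},
\[
 \int_\Omega\Bigl(\frac1{4R^2}-V_*\Bigr)(\eta_n\phi)^2
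 \le\int_\Omega\bigl(|\nabla(\eta_n\phi)|^2-V_*(\eta_n\phi)^2\bigr)
 =\int_\Omega\phi^2|\nabla\eta_n|^2\longrightarrow0 .
\]
This is impossible, because \(V_*<h_pR^{-2}\le R^{-2}/4\).
\end{proof}

\section{\bf Perforated domains with two solutions}\label{sec:holes}

Let \(\Omega^0\) be any one-corner domain. After a translation and a dilation, assume \(B_3(0)\subset\Omega^0\). In complex notation, for \(N\ge2\) put
\[
 E_N=\{z:|z^N-1|\le1/2\},\qquad\Omega_N=\Omega^0\setminus E_N .
\]
The set \(E_N\) consists of \(N\) disjoint closed analytic discs in \(\{1/2<|z|<5/4\}\). So \(\Omega_N\) is a one-corner domain with the same pole and the same opening.

\begin{theorem}\label{thm:holes}
For each \(0<p<1\) and all sufficiently large \(N\), the minimum-mass solution on \(\Omega_N\) has positive slope at every ordinary point. Consequently each mass slightly above the minimum carries exactly two solutions.
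\end{theorem}

\begin{proof}
The holes make the Martin kernel small at the origin, which forces a large minimum mass. We show that the boundary slopes of the Green correction stay bounded.

Constants are independent of \(N\). The subscripts \(0\) and \(N\) refer to \(\Omega^0\) and \(\Omega_N\), and balls are centered at the origin. Rescaling the Martin kernel only rescales the masses, so we may take \(K_N=K_0-H_N\). Here \(H_N\) is the bounded harmonic function on \(\Omega_N\) with data \(K_0\) on \(\partial E_N\) and zero on \(\partial\Omega^0\). It is dominated by the corresponding function for the single hole \(\overline{B_{3/2}}\). By the maximum principle, the latter is at most \(\vartheta K_0\) outside \(B_2\), for some \(\vartheta<1\). Thus
\[
 K_N\asymp K_0\quad\text{in }\Omega^0\setminus B_2 .
\]

The function \(h=\log(2|z^N-1|)\) is harmonic in \(D_N=B_2\setminus E_N\). It vanishes on \(\partial E_N\) and is comparable to \(N\) on \(\partial B_2\). Hence \(K_N\asymp h/N\) in \(D_N\). Since \(h(0)=\log2\) and \(|\nabla h|\asymp N\) on \(\partial E_N\),
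\begin{equation}\label{eq:KN}
 K_N(0)\le C/N,\qquad\partial_\nu K_N\ge c\quad\text{on }\partial E_N .
\end{equation}
The solution \(U_*\) on \(\Omega_N\) is stable, so \(U_*\ge c_pd_N^\gamma\) by (b). Evaluating \(U_*\le m_*K_N\) at the origin and using the representation, we get
\begin{equation}\label{eq:lowerU}
 m_*\ge cN,\qquad U_*\ge cNK_N-CT,\qquad T=G_{\Omega_N}[d_N^{-\sigma}].
\end{equation}

Let \(e_N=\dist(\cdot,E_N)\) and \(f_N=1+e_N^{-\sigma}\). The holes have diameter and perimeter \(O(1/N)\) and lie within \(O(1/N)\) of the unit circle. Hence \(|\{0<e_N<r\}|\le Cr\) for \(r\le1\), and \(f_N\) is bounded in \(L^q(D_N)\) for \(1<q<1/\sigma\). We have \(d_N^{-\sigma}\le f_N\) in \(D_N\) and \(d_N^{-\sigma}\le Cd_0^{-\sigma}\) outside \(B_2\). The potential \(G_{\Omega^0}[\boldsymbol1_{D_N}f_N]\) is uniformly bounded, and it is harmonic outside \(\overline{B_2}\) with zero boundary values. So it is at most \(CK_0\). Together with (b) on \(\Omega^0\), this gives \(T\le CK_0\). By \eqref{eq:lowerU}, \(U_*\ge(cN-C)K_0\) outside \(B_2\). The slopes on \(\partial\Omega^0\setminus\{O\}\) are therefore positive for large \(N\).

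It remains to treat the holes. In \(D_N\), comparison gives \(T\le T_1+Ch/N\), where \(T_1=G_{D_N}[f_N]\). The total inward flux of \(T_1\) through \(\partial D_N\) is \(\int_{D_N}f_N\le C\). Since \(T_1\) is invariant under rotation by \(2\pi/N\), the flux through each hole is at most \(C/N\).

The map \(\omega=z^N\) takes a collar of each hole conformally onto the annulus \(\{1/2<|\omega-1|<3/4\}\), with derivative comparable to \(N\). In this coordinate the source of \(T_1\) is at most \(CN^{\sigma-2}(|\omega-1|-1/2)^{-\sigma}\). By radial comparison, its Green potential in the annulus has slope at most \(CN^{\sigma-2}\) on the inner circle. The rest of \(T_1\) is nonnegative and harmonic, vanishes on the inner circle, and has flux at most \(C/N\) there. By the boundary Harnack inequality its slope is comparable to its mean slope, and so is at most \(C/N\). Returning to \(z\), we obtain \(\partial_\nu T\le C\) on \(\partial E_N\).

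Now \eqref{eq:KN} and \eqref{eq:lowerU} give \(\partial_\nu U_*\ge cN-C>0\) on \(\partial E_N\) for large \(N\). Thus \(Z_*=\varnothing\), and (d) gives the count.
\end{proof}

\section*{Declaration on the use of artificial intelligence}
The arguments and the text of this paper were produced by an artificial intelligence system.

\begin{thebibliography}{99}
\bibitem{Ahlfors} L.~V. Ahlfors, \emph{An extension of Schwarz's lemma}, Trans. Amer. Math. Soc. \textbf{43} (1938), 359--364.

\bibitem{AM} G.~Alessandrini and R.~Magnanini, \emph{The index of isolated critical points and solutions of elliptic equations in the plane}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{19} (1992), 567--589.

\bibitem{AP} H.~W. Alt and D.~Phillips, \emph{A free boundary problem for semilinear elliptic equations}, J. Reine Angew. Math. \textbf{368} (1986), 63--107.

\bibitem{Ancona} A.~Ancona, \emph{On strong barriers and an inequality of Hardy for domains in \(\mathbb R^n\)}, J. London Math. Soc. (2) \textbf{34} (1986), 274--290.

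\bibitem{BCN} H.~Berestycki, L.~Caffarelli and L.~Nirenberg, \emph{Further qualitative properties for elliptic equations in unbounded domains}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{25} (1997), 69--94.

\bibitem{BM} H.~Brezis and M.~Marcus, \emph{Hardy's inequalities revisited}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{25} (1997), 217--237.

\bibitem{DS} D.~De Silva and O.~Savin, \emph{On certain degenerate one-phase free boundary problems}, SIAM J. Math. Anal. \textbf{53} (2021), 649--680.

\bibitem{GMV} P.~S. Griffin, T.~R. McConnell and G.~Verchota, \emph{Conditioned Brownian motion in simply connected planar domains}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{29} (1993), 229--249.

\bibitem{HLTWZ} H.~Hu, Z.~Long, H.~Tao, Q.~Wu and W.~Zou, \emph{Positive solutions of power equations in planar corner domains}, arXiv:2611.12421 (2026).

\bibitem{LTZ} Z.~Long, H.~Tao and W.~Zou, \emph{Boundary concentration and minimum-mass bifurcation for inverse-power absorption}, arXiv:2611.22870 (2026).

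\bibitem{Mazya} V.~Maz'ya, \emph{Seventy five (thousand) unsolved problems in analysis and partial differential equations}, Integral Equations Operator Theory \textbf{90} (2018), Paper No.~25.

\bibitem{Modica} L.~Modica, \emph{A gradient bound and a Liouville theorem for nonlinear Poisson equations}, Comm. Pure Appl. Math. \textbf{38} (1985), 679--684.

\bibitem{PT} Y.~Pinchover and K.~Tintarev, \emph{A ground state alternative for singular Schr\"odinger operators}, J. Funct. Anal. \textbf{230} (2006), 65--77.

\bibitem{Pommerenke} Ch.~Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, Berlin, 1992.

\bibitem{Sperb} R.~P. Sperb, \emph{Maximum Principles and Their Applications}, Academic Press, New York, 1981.
\end{thebibliography}

\end{document}
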